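\documentclass[12pt, leqno]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=26truemm,bottom=26truemm,left=30truemm,right=30truemm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Conventions}

\newcommand{\BA}{\mathbf{A}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\dvr}{\mathcal{O}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\mW}{\mathrm{W}}
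\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\FT}{\mathfrak{F}^{(0,\infty)}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Vanishing cycles and Characteristic cycle \\ of a rank one sheaf in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the vanishing cycles of a rank 1 sheaf with clean ramification, as Galois representations, at a general point of every irreducible component of the singular support, in any dimension and in characteristic $\ge 5$. Their local Fourier transform is induced from explicit characters attached to the critical points of a Witt vector. The equality of ranks, which we prove in every odd characteristic, computes the characteristic cycle in all codimensions and contains a conjecture of Yatagawa. The results also hold for a class of sheaves that need not be clean, with an arbitrary boundary divisor.
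\end{abstract}

\section*{Introduction}

Let $X$ be a smooth variety of dimension $d$ over a perfect field $k$ of characteristic $p>0$. Saito's characteristic cycle $CC(\mg)$ of a constructible sheaf $\mg$ (\cite{sacc}) is a combination of the components of Beilinson's singular support $SS(\mg)$ (\cite{be}). It is determined by the Milnor formula
\begin{equation}
\label{milnor}
-\dimtot \phi_{x}(\mg,h)=(CC(\mg),dh)_{x}
\end{equation}
for the functions $h$ with an isolated characteristic point $x$. Thus it retains one integer from each Galois representation $\phi_{x}(\mg,h)$. The purpose of this article is to compute the representations themselves for $\mg=j_{!}\mf$, where $\mf$ is a smooth sheaf of rank $1$ on the complement $j\colon U\to X$ of a divisor $D$.

We recall what is known when $D$ has simple normal crossings. The cycle $CC(j_{!}\mf)$ is computed in codimension $1$ in \cite[Theorem 7.14]{sacc}, and on surfaces in \cite{yacc}. Let $D'\subset D$ be a union of components containing the tame ones. When $\mf$ is $\log$-$D'$-clean, Yatagawa (\cite{ya}) defines a cycle $CC^{\log}_{D'}(j_{!}\mf)$ on $T^{*}X(\log D')$ with support $S^{\log}_{D'}(j_{!}\mf)$, extending a construction of Kato (\cite{kalog}). For $\tau_{D'}\colon T^{*}X\to T^{*}X(\log D')$, she proves
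\begin{equation}
\label{eqya}
CC(j_{!}\mf)=\tau_{D'}^{!}CC^{\log}_{D'}(j_{!}\mf)
\end{equation}
under two assumptions on $\tau_{D'}^{-1}(S^{\log}_{D'}(j_{!}\mf))$: it has dimension $d$, and the bases of its components have codimension $\le 2$ (\cite[Theorem 5.6]{ya}). She conjectures that the first assumption suffices (\cite[Conjecture 4.35]{ya}). Other constructions of characteristic cycles or of their classes are given in \cite{abe} and \cite{sxy}.

Less is known about the representations. On a curve, Fu (\cite{fu}) and Abbes--Saito (\cite{asft}) have proved explicit stationary phase formulas for Laumon's local Fourier transform $\FT$. In higher dimension, Takeuchi has given Milnor type formulas for local epsilon factors, modulo roots of unity for general sheaves (\cite{taep}) and exactly for the constant sheaf (\cite{tabi}).

We state our results. Locally on $X$, the $p$-part of $\mf$ is defined by a Witt vector $a$ of length $m$, and we put $\omega=F^{m-1}da$. We consider two conditions on $a$, made precise in Definition \ref{defadm}. Condition (A) can be achieved locally whenever $\mf$ is $\log$-$D'$-clean. Condition (B) is a lower bound for $\omega$ near $D$; it requires neither cleanliness nor normal crossings.

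Let $x$ be a rational point, let $h(x)=0$, and put $K=k((1/s))$ and $\Omega=\omega+s\,dh$. For a set $J$ of tame components, let $D_{J}$ be their intersection, with $D_{\emptyset}=X$. Let $\Cr_{J}$ be the $K$-scheme of zeros of $\Omega|_{D_{J}}$ that specialize to $x$. At $y\in \Cr_{J}$, let $H_{y}$ be the derivative of $\Omega|_{D_{J}}$, a symmetric matrix, and write $\Omega(y)=\sum_{l\in J}\Omega_{l}(y)dt_{l}$, where $t_{l}$ is an equation of $D_{l}$. Let $\mk_{l}$ be the Kummer sheaves such that $\mf_{J}=\mf\otimes\bigotimes_{l\in J}\mk_{l}(t_{l})^{-1}$ is unramified along the $D_{l}$ for $l\in J$. We put
\begin{equation}
\label{defgamma}
\gamma_{y}=\chi_{2}(\det (H_{y}/2))\otimes \mq^{\otimes (d-\sharp J)}\otimes
\bigotimes_{l\in J}\bigl(\mk_{l}(\Omega_{l}(y))^{-1}\otimes G(\mk_{l})\bigr).
\end{equation}
Here $\chi_{2}$ is the quadratic Kummer character, and $\mq$ and $G(\mk_{l})$ are the Gauss sum characters recalled in Conventions.

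\begin{thm}[Theorem \ref{mainthm}]
\label{thmintro}
Assume either that {\rm (A)} holds and $p\ge 5$, or that {\rm (B)} holds and $p\ge 3$. Let $x$ be an isolated characteristic point of $h$, and suppose that the $2$-jet of $h$ at $x$ lies in a certain dense open subset of the space of $2$-jets over $SS(j_{!}\mf)$. Then the $\Cr_{J}$ are finite \'etale over $K$, and there is an isomorphism of representations of $G_{K}$
\[
\FT\bigl(\phi^{d-1}_{x}(j_{!}\mf,h)\bigr)\simeq
\bigoplus_{J}\bigoplus_{y\in \Cr_{J}}\Ind_{G_{K(y)}}^{G_{K}}
\bigl(\mf_{J,y}\otimes \ml(sh(y))\otimes\gamma_{y}\bigr).
\]
\end{thm}

\noindent
The complex $\phi_{x}(j_{!}\mf,h)$ is concentrated in degree $d-1$ and $\FT$ is fully faithful, so this determines the vanishing cycles. In particular it gives their dimension and their Swan conductor separately. The equality of ranks is the following statement, which we prove first.

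\begin{thm}[Theorem \ref{thmcc}]
\label{thmintrocc}
Assume that $p\ge 3$ and that {\rm (A)} or {\rm (B)} holds. Then $(-1)^{d}CC(j_{!}\mf)$ is the limit, as $\lambda\to 0$, of the cycles
\[
\sum_{J}\bigl[\{(y,\xi)\in T^{*}X\mid y\in D_{J},\ \xi|_{D_{J}}=\lambda\,\omega(y)|_{D_{J}}\}\bigr].
\]
Consequently, for $p\ne 2$, the equality {\rm (\ref{eqya})} holds without the assumption on the codimensions of the bases.
\end{thm}

\noindent
Neither Theorem \ref{thmintro} nor the limit formula needs an assumption on the dimension of $\tau_{D'}^{-1}(S^{\log}_{D'}(j_{!}\mf))$. When there is no tame component, we also compute the determinant of the left-hand side in Theorem \ref{thmintro} at every isolated characteristic point (Theorem \ref{thmdet}). The isomorphism itself can fail for special $h$, and under (A) it can fail for $p=3$ (Examples \ref{exaairy} and \ref{exathree}). We do not treat $p=2$, or sheaves satisfying neither (A) nor (B).

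Here is an outline of the proofs. The left-hand side in Theorem \ref{thmintro} is the space of nearby cycles of $j_{!}\mf\otimes\ml(sh)$ at $s=\infty$. To find its rank, we multiply the whole phase by a second large parameter. The rank does not change, and in the limit it is the number of critical points. We then attach a polydisc to each critical point, on which the sheaf is a product of Gaussian and Kummer sheaves. Each polydisc gives a quotient of rank $1$, and the count shows that there is nothing else. The main point is the existence of these polydiscs over all components of the singular support. It rests on a dichotomy (Lemma \ref{lemgen}): either the conductor is large enough for the quadratic part of $h$ to separate the critical points, or the phase is a monomial of small degree.

Several ideas are borrowed. Producing direct summands by blowing up and then comparing ranks is the method of Abbes--Saito for curves, and Lemma \ref{lemtaylor} is a version of \cite[Proposition 2.7]{asft} in several variables. Limits of graphs describe characteristic cycles in characteristic $0$ (\cite{gi}). The use of a large parameter comes from \cite{la}, and the dilatation argument in Proposition \ref{propns} follows \cite{ascl} and \cite[Section 2]{ya}. The passage from general to arbitrary $h$ for determinants follows \cite{tabi}.

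Section \ref{secwitt} introduces the conditions (A) and (B), the limit cycle, and the estimates we need. Section \ref{secnear} collects results on nearby cycles. We prove Theorem \ref{thmintrocc} in Section \ref{seccc} and Theorem \ref{thmintro} in Section \ref{secvan}.

\begin{conv}
The field $k$ is perfect of characteristic $p\ge 3$. The scheme $X$ is smooth over $k$ of pure dimension $d$, and $D$ is a divisor with components $\{D_{i}\}_{i\in I}$. Our statements are local. We therefore assume that $X$ is affine, that $(t_{1},\ldots,t_{d})\colon X\to\BA^{d}$ is \'etale, and that $D_{i}$ has an equation $g_{i}$.

Coefficients lie in a sufficiently large finite field $\Lambda$ of characteristic $\ne p$. A Witt vector $a=(a_{m-1},\ldots,a_{0})$ defines an Artin--Schreier--Witt sheaf $\ml(a)$, normalized so that $\ml(V^{m-1}f)=\ml(f)$. The form $F^{m-1}da=\sum_{n}a_{n}^{p^{n}-1}da_{n}$ is closed and is additive in $a$. We put $\mq=H^{1}_{c}(\BA^{1}_{\bar k},\ml(t^{2}))$, and $G(\mk)=H^{1}_{c}(\BG_{m,\bar k},\mk\otimes\ml(t))$ for a Kummer sheaf $\mk$.

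A {\it valued point} $y$ of a $k$-scheme is a point with values in the ring of integers of a complete non-archimedean field over the trivially valued field $k$. Its {\it center} $\bar y$ is the image of the closed point. Using the coordinates, we expand functions on $X$ at $y$ as power series $f(y+\xi)$. Regular functions have integral coefficients. Vectors and covectors carry the maximum norm, and the norm of a power series on a polydisc is the Gauss norm.
\end{conv}

\tableofcontents

\section{Witt vectors and limits of graphs}
\label{secwitt}

\subsection{Two conditions}

Fix a partition $I=I_{\mW}\sqcup I_{\mT}$ and a divisor $R=\sum_{i\in I_{\mW}}r_{i}D_{i}$ with $r_{i}\ge 1$. Let $Z$ be its support and put $g^{R}=\prod g_{i}^{r_{i}}$. We assume that
\[
\mf=\ml(a)\otimes\mt,\qquad g^{R}a_{n}^{p^{n}}\in\Gamma(X,\dvr_{X})\quad (0\le n<m),
\]
where $\mt$ has order prime to $p$. We write $\omega=F^{m-1}da=\sum\omega_{i}dt_{i}$. For a valued point $y$ of $X$ not contained in $Z$, we put
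\[
M=|g^{R}(y)|^{-1},\qquad \delta=\min_{i\in I_{\mW}}|g_{i}(y)|,
\]
with $M=\delta=1$ if $Z=\emptyset$.

\begin{defn}
\label{defadm}
We consider the following conditions.
\begin{itemize}
\item[(A)] We have $I\subset\{1,\ldots,d\}$ and $g_{i}=t_{i}$. For some $I'$ with $I_{\mT}\subset I'\subset I$,
\[
t^{R}\omega=\sum_{i\in I'}\alpha_{i}\dlog t_{i}+\sum_{i\notin I'}\alpha_{i}dt_{i}
\]
with regular $\alpha_{i}$. If $Z\ne\emptyset$, then $\alpha_{i}$ is invertible for some $i\notin I_{\mT}$.
\item[(B)] We have $I_{\mT}=\emptyset$, and $|\omega(y)|>M^{2/3}\delta^{-2}$ for every valued point $y$ not contained in $D$ with $\bar y\in D$.
\end{itemize}
\end{defn}

Suppose that $D$ has simple normal crossings, that $D'=\bigcup_{i\in I'}D_{i}$ contains the tame components, and that $\mf$ is $\log$-$D'$-clean. By the definitions in \cite[Subsections 1.2, 1.4]{ya}, the $p$-part of $\mf$ is locally given by a section $a$ of $\mathrm{fil}^{D'}_{R}j_{*}W_{m}(\dvr_{U})$ for $R=R^{D'}_{\mf}$. Since $p\ne 2$, the characteristic form is $-\omega|_{Z}$, and cleanliness says that the $\alpha_{i}$ have no common zero on $Z$. For $i\in I_{\mT}$ the function $\alpha_{i}$ is divisible by $t_{i}$. Hence (A) holds near each point.

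\begin{rem}
\label{remnorm}
Under (A), let $i\in I-I'$ with $p\nmid r_{i}$. The section $a$ just described lies in $\mathrm{fil}'_{r_{i}}=\mathrm{fil}_{r_{i}-1}$ along $D_{i}$. We may then add $i$ to $I'$ and replace $r_{i}$ by $r_{i}-1$. This leaves $\alpha_{i}$ unchanged and divides the other coefficients by $t_{i}$, so (A) is preserved. Except in Lemma \ref{lemcycle}, we include in (A) the normalization that $p\m|r_{i}$ for $i\in I-I'$.
\end{rem}

\begin{exa}
Let $g$ be an equation of an arbitrary reduced divisor $D$, and let $u$ be a function whose critical points all lie on $D$. Then $g^{e}\in(\partial_{1}u,\ldots,\partial_{d}u)$ for some $e$, and $a=u/g^{r}$ satisfies (B) for every multiple $r$ of $p$ with $r>3e+6$. Also, (A) implies (B) if $I_{\mT}=\emptyset$ and all $r_{i}\ge 7$.
\end{exa}

\subsection{The limit cycle}

For $J\subset I_{\mT}$, let $\Gamma_{J}\subset T^{*}D_{J}\times\BA^{1}$ be the closure of
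\[
\{(\lambda\,\omega(y)|_{D_{J}},\lambda)\mid y\in D_{J}-Z,\ \lambda\ne0\},
\]
and let $C_{J}$ be the cycle of its fiber at $\lambda=0$. Let $\Gamma\subset T^{*}X\times\BA^{1}$ be the union of the inverse images of the $\Gamma_{J}$ by $T^{*}X|_{D_{J}}\to T^{*}D_{J}$. Let $C(a)$ be the sum of the inverse images of the $C_{J}$. It is an effective conical cycle of dimension $d$, and it is the limit meant in Theorem \ref{thmintrocc}. Under (A) or (B), $\Gamma$ has no point over $Z$ with $\lambda\ne0$.

The zeros defining $\Cr_{J}$ are always taken in $(D_{J}-Z)_{K}$.

\begin{lem}
\label{lemcycle}
Assume {\rm (A)} or {\rm (B)}.
\begin{enumerate}
\item Let $x\in X(k)$ be at most an isolated point of $dh^{-1}(|C(a)|)$. Then the $\Cr_{J}$ are finite over $K$ and $(C(a),dh)_{x}=\sum_{J}\deg\Cr_{J}$.
\item Let $\mf$ be $\log$-$D'$-clean and let $a$ be as above. If $\tau_{D'}^{-1}(S^{\log}_{D'}(j_{!}\mf))$ has dimension $d$, then $C(a)=(-1)^{d}\tau_{D'}^{!}CC^{\log}_{D'}(j_{!}\mf)$. Moreover $\Gamma$ is the inverse image of
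\[
\Gamma^{\log}=\{(\zeta\, t^{R}\omega,\ \zeta\, t^{R})\mid \zeta\in\BA^{1}\}\subset T^{*}X(\log D')\times\BA^{1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The intersection of $\Gamma_{J}$ with the section $dh|_{D_{J}}\times\BA^{1}$ is quasi-finite over $\BA^{1}$ at $(x,0)$. With $\lambda=-1/s$, its local generic fiber is $\Cr_{J}$. Since $\Gamma_{J}$ is flat over $\BA^{1}$ with smooth generic fiber, the assertion is the conservation of intersection numbers.

(2) By (A), $\Gamma^{\log}$ is a closed subscheme isomorphic to $X\times\BA^{1}$. The divisor of $\lambda=\zeta t^{R}$ on it is the zero section plus $\sum r_{i}[L_{i}]$, where $L_{i}$ is the line bundle over $D_{i}$ spanned by the characteristic form. This is $(-1)^{d}CC^{\log}_{D'}(j_{!}\mf)$, with $[L_{i}]$ normalized as in \cite{kalog}.

Every component of $\tau_{D'}^{-1}(\Gamma^{\log})$ has dimension $\ge d+1$, so by hypothesis none lies in $\lambda=0$. For $\lambda\ne0$ the equations are $t_{l}(\xi_{l}-\lambda\omega_{l})=0$ for $l\in I_{\mT}$, and $\xi_{i}=\lambda\omega_{i}$ for the other $i$. Hence $\tau_{D'}^{!}[\Gamma^{\log}]=[\Gamma]$. We conclude by the commutativity of Gysin homomorphisms (\cite[Theorem 6.4]{ful}).
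\end{proof}

\subsection{Taylor expansions}

\begin{lem}
\label{lemtaylor}
Let $\Theta$ be a Witt vector of power series in $\xi$ over a complete non-archimedean field, with $|\Theta_{n}|^{p^{n}}\le N$ on the open ball of radius $\delta$. Put $b=\Theta(\xi)-\Theta(0)$ and $\Omega=F^{m-1}d\Theta$. Let $\epsilon<1$.
\begin{enumerate}
\item On the closed ball of radius $\epsilon\delta$, we have $|b_{n}|\le N^{1/p^{n}}\epsilon$, and the terms of degree $\ge e$ of $b_{0}$ have norm $\le N\epsilon^{e}$.
\item For $1\le e<p$, the part of degree $e$ of $b_{0}$ is $e^{-1}\sum_{i}\xi_{i}\Omega_{i}^{(e-1)}$, where $\Omega_{i}^{(e-1)}$ is the part of degree $e-1$ of $\Omega_{i}$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials defining subtraction of Witt vectors are isobaric. Hence $|b_{n}|^{p^{n}}\le N$ on the open ball. Since $b_{n}(0)=0$, this gives (1). We have $\Omega=\sum b_{n}^{p^{n}-1}db_{n}$, and the terms with $n\ge1$ vanish to order $\ge p-1$. Euler's identity gives (2).
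\end{proof}

On the open ball of radius $\delta$ around a valued point $y$, the $|g_{i}|$ for $i\in I_{\mW}$ are constant. Thus the lemma applies to $a$ with $N=M$.

Under (A) we write
\[
a=a'+V^{m-1}a_{0},\qquad a_{0}=u\,t^{-R},\qquad \omega'=F^{m-1}da'.
\]
The vector $a'=(a_{m-1},\ldots,a_{1},0)$ has poles only along $R'=\sum_{r_{i}\ge p}r_{i}D_{i}$. Let $M'$ and $\delta'$ be the numbers attached to $R'$.

\begin{lem}
\label{lemest}
Assume {\rm (A)}, and let $y$ be a valued point of $D_{J}$ not contained in $Z$.
\begin{enumerate}
\item If $M>1$, then $M\le|\omega(y)|_{D_{J}}|=|\omega(y)|$. In all cases, $\omega$ is bounded by $\max(|\omega(y)|,M)$ on the open ball of radius $\delta$ around $y$.
\item Suppose $1<M<\delta^{-p}$. Then $r_{i}<p$ for each $i\in I_{\mW}$ with $|t_{i}(y)|=\delta$. Moreover $\delta'>\delta$, $M'\le M\delta$, and $|\omega'(y)|\le M'/\delta'<M$.
\end{enumerate}
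\end{lem}

\begin{proof}
(1) For $i\notin I_{\mW}$ the function $t^{R}\omega_{i}$ is regular. Together with the invertible coefficient in (A), this gives the first assertion, and the bound for these $\omega_{i}$. For $i\in I_{\mW}$, $\omega_{i}$ is the product of $t^{-R}t_{i}^{-1}$ and a regular function. On the ball, the first factor has constant absolute value $\le M/\delta$ and the second varies by at most $\delta$.

(2) This follows from $|t_{i}(y)|^{-r_{i}}\le M$.
\end{proof}

\section{Nearby cycles}
\label{secnear}

\subsection{Families and the local Fourier transform}

We use the following result on nearby cycles over a general base.

\begin{prop}[{\cite[Proposition 6.1]{or}, \cite[Proposition 2.8]{sacc}}]
\label{propfam}
Let $f\colon Y\to S$ be a morphism of finite type of noetherian schemes. Let $\mh$ be a constructible complex, universally locally acyclic over $S$ outside a closed subset $\Sigma$ quasi-finite over $S$. For a geometric point $z$ of $Y$ with image $o$, the complex $\mv_{z}=Rf_{(z)*}\mh$ on the strict localization $S_{(o)}$ is constructible, and its formation commutes with base change. For a specialization $o'\leftarrow o''$ in $S_{(o)}$, the cone of $\mv_{z,o'}\to\mv_{z,o''}$ is the direct sum of the cones of $\mh_{z'}\to\mv_{z',o''}$, over the points $z'$ of $\Sigma_{(z)}$ above $o'$.
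\end{prop}

Suppose further that $S$ is smooth over $k$, that $\mh$ vanishes above a divisor $S_{0}$, and that $\Sigma$ lies above $S_{0}$. Then $\mv_{z}$ is zero on $S_{0}$ and locally constant elsewhere. Let $\iota(z)$ be its generic Euler characteristic. For $o'\in S_{0}$ we obtain
\begin{equation}
\label{eqcons}
\mv_{z}|_{S_{(o')}}=\bigoplus_{z'}\mv_{z'},\qquad \iota(z)=\sum_{z'}\iota(z').
\end{equation}

We write $R\Psi$ for nearby cycles over $k[[1/s]]$. Let $W$ be a representation of the local field of $\BA^{1}$ at $0$, extended by zero. Then $R\Psi(W_{!}\otimes\ml(st))_{0}=\FT(W)[-1]$. The functor $\FT$ is exact and fully faithful, preserves the Swan conductor, and satisfies $\dim\FT(W)=\dimtot W$. Moreover $R\Psi(\ml(st))=0$. See \cite[1.3.1.2, 2.4.2, 2.4.3]{la}.

\begin{lem}
\label{lemft}
Let $\mg$ be a constructible complex on $X$, and let $x\in X(k)$ be at most an isolated characteristic point of $h$, with $h(x)=0$. Then
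\[
R\Psi(\mg\otimes\ml(sh))_{x}\simeq\FT(\phi_{x}(\mg,h))[-1].
\]
Its Euler characteristic is $(CC(\mg),dh)_{x}$. It vanishes if $dh(x)\notin SS(\mg)$, and it is concentrated in degree $d$ if $\mg[d]$ is perverse.
\end{lem}

\begin{proof}
By the base change in Proposition \ref{propfam} and the projection formula, the left-hand side is $R\Psi(Rh_{(x)*}\mg\otimes\ml(st))_{0}$. The cone of the morphism from the constant complex $\mg_{x}$ to $Rh_{(x)*}\mg$ is $\phi_{x}(\mg,h)_{!}$, and the constant complex contributes zero. The other assertions follow from (\ref{milnor}) and the perversity of vanishing cycles.
\end{proof}

For $\mg=j_{!}\mf$ we put $V(h,x)=R^{d}\Psi(j_{!}\mf\otimes\ml(sh))_{x}$. Adding a constant to $h$ only twists this by a character of $G_{K}$, so from now on we do not require $h(x)=0$.

\begin{lem}
\label{lemsummand}
Let $Y$ be a separated scheme of finite type over a strictly henselian trait with geometric generic point $\bar\eta$, and let $\mh$ be a constructible complex on its generic fiber. Let $w_{1},\ldots,w_{n}$ be distinct isolated closed points of the support of $R\Psi\mh$.
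\begin{enumerate}
\item The restriction $H^{q}(Y_{\bar\eta},\mh)\to\bigoplus_{i}(R^{q}\Psi\mh)_{w_{i}}$ is surjective.
\item Let $Y\to Y_{0}$ be a morphism of such schemes that is an isomorphism on the generic fibers and sends every $w_{i}$ to a point $x$. Then $(R^{q}\Psi\mh)_{x}\to\bigoplus_{i}(R^{q}\Psi\mh)_{w_{i}}$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Compactify $Y$ over the trait in (1), and over $Y_{0}$ in (2). Extend $\mh$ to the generic fiber of the compactification by the derived direct image. By proper base change, the source is the cohomology of the nearby cycles on the special fiber, respectively on the fiber over $x$. The stalks at isolated points of the support are direct summands of it.
\end{proof}

\subsection{Non-stationary points}

Let $S$ be smooth over $k$, let $S^{\circ}$ be the complement of a divisor, and put $Y=X\times S$ and $Y^{\circ}=U\times S^{\circ}$. Let $\Theta$ be a Witt vector on $Y^{\circ}$, and write $F^{m-1}d\Theta=\sum\Omega_{i}dt_{i}$ relatively to $S$.

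\begin{defn}
A point $z\in Y-Y^{\circ}$ is {\it non-stationary} if there are $f_{i}\in\{1,t_{i}\}$, invertible on $U$, with the following property. For every valued point $y$ with center $z$ and generic point in $Y^{\circ}$, the number $\rho=1/\max_{i}|f_{i}\Omega_{i}(y)|$ is $<1$, and the following functions have norm $<1$ on the polydisc $|\xi_{i}|\le\rho|f_{i}(y)|$:
\begin{enumerate}
\item $g(y+\xi)/g(y)-1$, for each local equation $g$ of a component of $D_{\bar k}$;
\item the entries of $\Theta(y+\xi)-\Theta(y)-V^{m-1}(\sum\Omega_{i}(y)\xi_{i})$.
\end{enumerate}
\end{defn}

\begin{prop}
\label{propns}
The zero extension of $\mh=\ml(\Theta)\otimes\mt$ to $Y$ is universally locally acyclic over $S$ on every open subset whose points outside $Y^{\circ}$ are all non-stationary.
\end{prop}

\begin{proof}
We may assume $k$ algebraically closed. Let $z$ be non-stationary. Let $Y'\to Y$ be the normalization of the closure of the graph of
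\[
(1:f_{1}\Omega_{1}:\cdots:f_{d}\Omega_{d})\colon Y^{\circ}\to\mathbf{P}^{d}.
\]
It is proper, and it is an isomorphism over $Y^{\circ}$. Let $w\in Y'$ lie above $z$. Since $\rho<1$, there is an $i$ such that $\varpi=1/(f_{i}\Omega_{i})$ and all $\varpi f_{l}\Omega_{l}$ are regular at $w$, with $\varpi(w)=0$. We shrink $Y'$ around $w$.

Map $Y'\times\BA^{1}$, with coordinate $\theta$ on $\BA^{1}$, to $\BA^{d}$ by adding $\theta\varpi f_{i}$ to $t_{i}$. Put $G=(Y'\times\BA^{1})\times_{\BA^{d}}X$. This normal scheme is \'etale over $Y'\times\BA^{1}$, and it contains canonical copies of $Y'\times\{0\}$ and of the line $\ell=w\times\BA^{1}$. We have a smooth projection $p_{1}\colon G\to Y'$ and a second projection $p_{2}\colon G\to Y$ over $S$.

For a discrete valuation dominating the local ring of $G$ at a point of $\ell$, the two projections are $y$ and $y+\xi$ with $\xi$ in the polydisc of the definition. Applying $F^{m-1}d$ to (2) gives $|f_{l}\Omega_{l}(y+\xi)-f_{l}\Omega_{l}(y)|<1/\rho$. A normal local ring of a variety is the intersection of the discrete valuation rings dominating it. Hence the functions
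\[
p_{2}^{*}g/p_{1}^{*}g-1,\qquad \varpi\,(p_{2}^{*}(f_{l}\Omega_{l})-p_{1}^{*}(f_{l}\Omega_{l})),
\]
and the entries of $p_{2}^{*}\Theta-p_{1}^{*}\Theta-V^{m-1}\theta$ are regular along $\ell$ and vanish on $\ell$.

Shrink $G$ around $\ell$. Then $p_{2}$ lifts to $G\to Y'$, and $p_{1},p_{2}$ have the same inverse image of $Y^{\circ}$. They agree on $\ell$, because they do so after the finite morphism to the closure of the graph and they agree at $\theta=0$. Since $\mt$ is locally a Kummer sheaf, $p_{2}^{*}\mh\otimes p_{1}^{*}\mh^{-1}$ extends to a smooth sheaf $\mathcal N$ on $G$, with $\mathcal N|_{\ell}\simeq\ml(\theta)$ geometrically.

These properties are preserved by any base change $S'\to S$. Let $o$ be a geometric point of $S'$, and let $\mathcal A$ be the derived direct image of $\mh$ under $Y^{\circ}_{o}\to Y'_{S'}$. Smooth base change for $p_{1}$ and the projection formula give a morphism
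\[
p_{2}^{*}\mathcal A\longrightarrow p_{1}^{*}\mathcal A\otimes\mathcal N
\]
that is the identity along $\theta=0$. Let $\bar w$ be a geometric point above $w$. On the line over $\bar w$ we obtain a morphism from the constant sheaf $H^{q}(\mathcal A_{\bar w})$ to $H^{q}(\mathcal A_{\bar w})\otimes\ml(\theta)$. Such a morphism is zero. Therefore $\mathcal A_{\bar w}=0$.

By proper base change, the derived direct image of $\mh$ under $Y^{\circ}_{o}\to Y_{S'}$ vanishes above all non-stationary points. Taking $S'=o$ shows that, on the given open subset, the zero extension and the derived direct image from $Y^{\circ}_{o}$ to $Y_{o}$ agree. Taking $S'$ strictly local then gives local acyclicity at the points outside $Y^{\circ}$. At the points of $Y^{\circ}$ it follows from smoothness.
\end{proof}

\section{Characteristic cycle}
\label{seccc}

\subsection{Local acyclicity}

Assume (A) or (B), with $I_{\mT}=\emptyset$. Let $B$ be smooth over $k$ and let $h$ be a function on $X\times B$. Take $S=B\times\BA^{2}$, with coordinates $\nu$ and $\sigma=1/s$, and $S^{\circ}=B\times\BG_{m}^{2}$. Put
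\[
\Theta=[\nu^{-1}]\bigl(a+V^{m-1}(sh)\bigr),\qquad \mu=\nu^{-p^{m-1}}.
\]
Then $F^{m-1}d\Theta=\mu(\omega+s\,dh)$. Let $\Sigma\subset X\times S$ be the closed subset where $(dh,-\sigma)\in\Gamma$.

\begin{lem}
\label{lemacyc}
Every point $z\notin\Sigma\cup(U\times S^{\circ})$ is non-stationary.
\end{lem}

\begin{proof}
Let $y$ have center $z$. If $|\sigma\omega(y)|\le1$, then $(-\sigma\omega(y),-\sigma)$ reduces to a point of $\Gamma$, which differs from $(dh,-\sigma)(z)$. Therefore
\begin{equation}
\label{eqnocancel}
|\omega+s\,dh|=\max(|\omega|,|s|)\quad\text{at }y.
\end{equation}
Take $f_{i}=1$. Then $\rho^{-1}=|\mu|\max(|\omega|,|s|)>1$, and the non-linear terms of $\mu sh$ have norm $\le|\mu s|\rho^{2}\le\rho$. Put $\epsilon=\rho/\delta$. It remains to show that $\epsilon<1$ and that the increment of $[\nu^{-1}]a$ is its linear term up to entries of norm $<1$. We apply Lemma \ref{lemtaylor} with $N=|\mu|M$.

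If the center is not above $D$, then $N\epsilon^{2}=|\mu|\rho^{2}<1$. If it is above $D$ and (B) holds, then $N\epsilon^{2}\le M/(|\omega|\delta)^{2}<1$. In both cases we are done. We may therefore assume (A) and $\delta<1$. Then $|\omega|\ge M\ge\delta^{-1}$ and $\epsilon\le1/(|\mu\omega|\delta)$.

Suppose $M\ge\delta^{-2}$. Then $\epsilon\le\delta$ and $N\epsilon^{p}\le M^{1-p}\delta^{-p}\le\delta^{p-2}<1$. This bounds the higher entries and the terms of degree $\ge p$. By Lemmas \ref{lemtaylor} (2) and \ref{lemest} (1), the terms of degree $e$ with $2\le e<p$ have norm $\le|\mu\omega|\delta\epsilon^{e}\le\epsilon$.

Suppose $\delta^{-1}<M<\delta^{-2}$. Then $\epsilon<1$. By Lemma \ref{lemest} (2), the entries of the increment of $[\nu^{-1}]a'$ have norm $\le|\mu|M'\rho/\delta'\le\delta/\delta'<1$, and $|da_{0}|=|\omega|$. Choose $i$ with $|t_{i}|=\delta$, so that $r_{i}=1$. The equality
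\[
\partial_{i}a_{0}=-a_{0}/t_{i}+t^{-R}\partial_{i}u
\]
gives $|a_{0}(y)|\le|\omega|\delta$. The same bound holds on the open ball of radius $\delta$, where $u$ varies by at most $\delta$. So the non-linear terms of $\mu a_{0}$ have norm $\le|\mu\omega|\delta\epsilon^{2}\le\epsilon$.

Finally, $M=\delta^{-1}$ holds exactly when $z$ lies above a single component $D_{i}$ and $r_{i}=1$. In this case we take $f_{i}=t_{i}$ instead. Near $z$ we have $D'=D_{i}$ and $a'$ is regular. By (A), $u$ does not vanish identically on $D_{i}$, and hence neither does $\alpha_{i}$. The inverse image in $T^{*}X$ of the fiber of $\Gamma^{\log}$ at $0$ thus has dimension $d$. By the proof of Lemma \ref{lemcycle} (2), $\Gamma$ is the inverse image of $\Gamma^{\log}$. The proof of (\ref{eqnocancel}), in the logarithmic basis, gives $\rho^{-1}=|\mu|\max(M,|s|)$. Now Lemma \ref{lemtaylor} applies on the open unit ball in the variables $\xi_{l}/f_{l}(y)$, with $N=\rho^{-1}$ and $\epsilon=\rho$, and $N\epsilon^{2}<1$.
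\end{proof}

\subsection{Computation of the characteristic cycle}

\begin{lem}
\label{leminterior}
Let $k$ be algebraically closed and let $b$ be a regular Witt vector on $X$. Let $y$ be an isolated zero of $F^{m-1}db$, of multiplicity $n$. Then the nearby cycles of $\ml([\nu^{-1}]b)$ at $\nu=0$ have Euler characteristic $(-1)^{d}n$ at $y$.
\end{lem}

\begin{proof}
In a family of regular Witt vectors, the points above $\nu=0$ where the form does not vanish are non-stationary. Indeed Lemma \ref{lemtaylor} applies with $N=|\mu|$ and $\epsilon=|\mu|^{-1}$. By (\ref{eqcons}), the Euler characteristic is additive under deformations of $b$, as is the multiplicity.

Add to $b_{0}$ the generic polynomial of degree $\le2$ in the $t_{i}$. The pairs of a polynomial and a zero form an irreducible variety of the same dimension as the space of polynomials, and the Hessian determinant does not vanish identically on it. We may therefore assume $n=1$. Subtracting a constant, we may also assume $b(y)=0$.

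Write $b=b'+V^{m-1}b_{0}$. The form $F^{m-1}db'$ vanishes at $y$ to order $\ge p-1\ge2$. So $y$ remains a simple zero in the family $[\theta]b'+V^{m-1}b_{0}$ for $\theta\in\BA^{1}$. At $\theta=0$ the sheaf is $\ml(\mu b_{0})$, and Lemma \ref{lemft} for the constant sheaf gives $(-1)^{d}$.
\end{proof}

\begin{thm}
\label{thmcc}
Under {\rm (A)} or {\rm (B)}, we have $CC(j_{!}\mf)=(-1)^{d}C(a)$ and $SS(j_{!}\mf)=|C(a)|$. In particular, \cite[Conjecture 4.35]{ya} holds for $p\ne2$.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. By \cite[Theorem 0.1]{sy}, the cycle depends only on the $p$-part of the character, so we may assume that $\mt$ is trivial. In the Grothendieck group, $j_{!}\mf$ is then the sum over $J\subset I_{\mT}$ of $(-1)^{\sharp J}$ times the zero extension of $\ml(a)|_{D_{J}-Z}$. Condition (A) is inherited by each $D_{J}$, with no tame component. By the compatibility of $CC$ with closed immersions (\cite[Lemma 5.13]{sacc}), we may assume $I_{\mT}=\emptyset$.

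Let $x$ be at most an isolated point of $dh^{-1}(SS(j_{!}\mf)\cup|C(a)|)$. By the uniqueness in \cite[Theorem 5.9]{sacc}, it suffices to prove
\begin{equation}
\label{eqint}
(CC(j_{!}\mf),dh)_{x}=(-1)^{d}(C(a),dh)_{x}.
\end{equation}
Use the family of Lemma \ref{lemacyc} with $B$ a point. Near $\{x\}\times\BA^{1}\times\{0\}$, the set $\Sigma$ is quasi-finite over $S$, and it has no other points above $\sigma=0$. It does not meet $D\times S^{\circ}$. By Proposition \ref{propns}, we may apply (\ref{eqcons}) to the zero extension of $\ml(\Theta)$, with $S_{0}=(\nu\sigma=0)$.

Generizing along $\sigma=0$ shows that $\iota(x,1,0)=\iota(x,0,0)$. Restricting to $\nu=1$ and using Lemma \ref{lemft} shows that $\iota(x,1,0)$ is the left-hand side of (\ref{eqint}). Generizing along $\nu=0$ expresses $\iota(x,0,0)$ as a sum over the geometric points of $\Cr_{\emptyset}$. By Lemma \ref{leminterior} this sum is $(-1)^{d}\deg\Cr_{\emptyset}$, and Lemma \ref{lemcycle} (1) gives (\ref{eqint}).

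Since $j_{!}\mf[d]$ is perverse, $SS(j_{!}\mf)$ is the support of $CC(j_{!}\mf)$ (\cite[Proposition 5.14]{sacc}). The last assertion follows from Lemma \ref{lemcycle} (2).
\end{proof}

\section{Computation of vanishing cycles}
\label{secvan}

Until the end of the proof of Theorem \ref{thmdet}, we assume either (A) and $p\ge5$, or (B). We put $\Theta=a+V^{m-1}(sh)$ and $\Omega=\omega+s\,dh$.

\subsection{General functions}

Let $\mj$ be the product of $SS(j_{!}\mf)$ with the space of symmetric $d\times d$ matrices. A function $h$ with a characteristic point $x$ defines the point $(dh(x),(\partial_{i}\partial_{l}h(x)))$ of $\mj$, which we call its $2$-jet.

\begin{lem}
\label{lemgen}
There is a dense open subset $\mj^{\circ}\subset\mj$ with the following property, over every perfect extension of $k$. If $x$ is a rational isolated characteristic point of $h$ with $2$-jet in $\mj^{\circ}$, then the following hold at each $y\in\Cr_{J}(\bar K)$.
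\begin{enumerate}
\item $|H_{y}\xi|\ge|s||\xi|$ for all $\xi$.
\item $|\Omega_{l}(y)|=|s|$ for $l\in J$, and $|t_{l}(y)|\ge\delta$ for $l\in I_{\mT}-J$.
\item Suppose {\rm (A)} and $|s|\le\delta^{-4}$. Then $a'$ is regular at $x$, and $J$ is the set of tame components through $x$. The henselization at $x$ has coordinates $(x_{1},\ldots,x_{n},z,(t_{l})_{l\in J})$, where $z$ is a tuple, such that the components of $Z$ through $x$ are among the $(x_{i}=0)$ and
\[
a_{0}=v\,x_{1}^{e_{1}}\cdots x_{n}^{e_{n}},\qquad v\in k^{\times},\qquad p\nmid e_{1}\cdots e_{n}\Bigl(1-\sum e_{i}\Bigr).
\]
We have $|x_{i}(y)|=\delta$ and $|a_{0}(y)|=|s|\delta$, and the Hessian of $h$ in $z$ is invertible at $x$. Either $|s|\delta>1$, or $|s|\delta=1$ and $a_{0}=vx_{2}/x_{1}$. The coordinates and $\delta$ do not depend on $y$.
\end{enumerate}
\end{lem}

\begin{proof}
We remove from $\mj_{\bar k}$ finitely many constructible subsets of smaller dimension. The complement of their closures and of the Galois conjugates of these will be $\mj^{\circ}$. The construction commutes with extensions of $\bar k$.

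Fix $J$ and put $d_{J}=\dim D_{J}$. Since $\omega$ is closed, the graph of the derivative of $\lambda\omega|_{D_{J}}$ defines a rational map from $\Gamma_{J}$ to a Lagrangian Grassmannian. Let $\tilde\Gamma_{J}$ be the normalization of the closure of the graph of this map. Its fiber at $\lambda=0$ has dimension $d_{J}$ and is proper over $|C_{J}|$.

Outside a closed subset of $|C_{J}|$ of dimension $<d_{J}$, this fiber is finite over $|C_{J}|$. We enlarge the subset so that each remaining point $w$ lies on a single component $E$ of the fiber, and on no other component of the divisors of the $g_{i}$ for $i\notin J$ or, under (A), of $u$ when $u|_{D_{J}}\neq 0$. We require $dh(x)|_{D_{J}}$ to avoid this subset.

With $\lambda=-1/s$, a point $y\in\Cr_{J}(\bar K)$ specializes to such a point $w$. By normality, the ratios of the logarithms of $|\lambda|$, $|g_{i}|$ and $|u|$ at $y$ are the same as for the valuation defined by $E$. Let $y_{E}$ be the valued point of $D_{J}$ given by that valuation. The reduction $\xi_{E}$ of $\lambda\omega(y_{E})|_{D_{J}}$ is the generic point of a subvariety of $T^{*}D_{J}$ of dimension $d_{J}$.

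(1) The graph of a general symmetric matrix is transversal to the Lagrangian subspace attached to $w$. We require this for the Hessian of $h|_{D_{J}}$ at $x$, for each of the finitely many $w$. A vector with $|\xi|=1$ and $|H_{y}\xi|<|s|$ would give, by reduction, a non-zero vector in the intersection.

(2) Here (A) holds. The function $\zeta=\lambda t^{-R}$ is regular on $\tilde\Gamma_{J}$, and so is $\lambda\omega_{l}=\zeta\, t^{R}\omega_{l}$ for $l\in J$. We require $\partial_{l}h(x)\ne(\lambda\omega_{l})(w)$, which gives the first assertion.

It suffices to check the second at $y_{E}$. Suppose $|t_{l}(y_{E})|<\delta$, and move $y_{E}$ to $y'$ by setting $t_{l}=0$. By Lemma \ref{lemest} (1), $\lambda\omega$ is bounded by $1$ on the open ball of radius $\delta$. Hence $\lambda\omega(y')|_{D_{J}}$ also reduces to $\xi_{E}$. But $y'$ and $\lambda$ generate a non-trivially valued field of transcendence degree $\le d_{J}$, so its residue field has transcendence degree $<d_{J}$. This is a contradiction.

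(3) We work at $y_{E}$, where $1<M\le|\lambda|^{-1}\le\delta^{-4}$. Let $I_{0}=\{i\in I_{\mW}\mid |t_{i}|=\delta\}$ and $r=\sum_{i\in I_{0}}r_{i}$. Then $r\le4<p$, and $I_{0}\subset I'$ by Remark \ref{remnorm}. By Lemma \ref{lemest} (2), $\xi_{E}$ is the reduction of
\[
\lambda\,da_{0}=\zeta\Bigl(du-u\sum_{i\in I_{\mW}}r_{i}\dlog t_{i}\Bigr).
\]
The coefficient of $dt_{i}$ for $i\in I_{0}$ shows $|\zeta u|\le\delta$. Therefore
\[
\xi_{E}=\bar\zeta\,du+\sum_{i\in I_{0}}\beta_{i}dt_{i},\qquad \beta_{i}=-r_{i}\,\overline{\zeta u/t_{i}}.
\]

By Remark \ref{remnorm}, both $t^{R}da_{0}$ and $t^{R}\omega'$ are sections of $\Omega^{1}_{X}(\log D')$. The second vanishes along $D_{i}$ for $i\in I_{0}$. So (A) implies the following at a point of $\bigcap_{i\in I_{0}}D_{i}$ where $u=0$: the covector $du$ is independent of the $dt_{l}$ for the components $D_{l}\subset D'$ through that point.

If $\bar\zeta=0$, let $T\subset D_{J}$ be defined by the $t_{i}$ for $i\in I_{0}$. If $\bar\zeta\ne0$, then $|u|\le\delta$, and we let $T$ be defined by these $t_{i}$ and $u$. In both cases $T$ is smooth and $\xi_{E}$ lies in its conormal bundle in $D_{J}$, which has dimension $d_{J}$. So $\xi_{E}$ is a generic point of this bundle. In particular the center of $y_{E}$ is a generic point of $T$ and $\beta_{i}\ne0$. Thus $|\zeta u|=\delta$, that is, $|a_{0}|=|\lambda|^{-1}\delta$.

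No $D_{l}$ with $l\notin I_{0}\cup J$ contains the center. This is clear if $\bar\zeta=0$. If $\bar\zeta\ne0$, it follows from the independence of $du$ for $l\in I_{\mT}$. For $l\in I_{\mW}$, the function $t_{l}|_{D_{J}}$ would lie in the ideal of $T$, giving $|t_{l}|\le\delta$. Hence $M=\delta^{-r}$ and $a'$ is regular at the center. There are two cases.
\begin{itemize}
\item If $\bar\zeta=0$, then $u$ is a unit at the center, again by the independence of $du$. So $|\lambda|^{-1}=\delta^{-r-1}$ and $r\le3$. We take the $t_{i}$ for $i\in I_{0}$ as the $x_{i}$. Then $1-\sum e_{i}=r+1\le4$.
\item If $\bar\zeta\ne0$, then $|u|=\delta$ and $|\lambda|^{-1}=\delta^{-r}$. We take these $t_{i}$ and $u$ as the $x_{i}$. Then $1-\sum e_{i}=r\le4$.
\end{itemize}

These statements pass from $y_{E}$ to $y$ by the choice of $w$. Near $x$, the function $a_{0}$ is a unit times a monomial in the $x_{i}$. Since $p\nmid e_{1}$, we can make the unit constant by rescaling $x_{1}$ in the henselization. Finally $h|_{T}$ has a critical point at $x$, and we require it to be non-degenerate.
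\end{proof}

\subsection{Critical polydiscs}

Let $h$ and $x$ be as in Lemma \ref{lemgen}, and let $y\in\Cr_{J}(\bar K)$. We call $y$ {\it monomial} if it falls under Lemma \ref{lemgen} (3). We then use the coordinates given there, and otherwise the $t_{i}$. Write $\xi=(\xi',(\xi_{l})_{l\in J})$, and put
\[
q_{y}(\xi)=\tfrac12H_{y}(\xi',\xi')+\sum_{l\in J}\Omega_{l}(y)\xi_{l}.
\]
The change of coordinates multiplies $\det H_{y}$ by a square, so it does not affect $\gamma_{y}$. A {\it polydisc} around $y$ is a set $y+L$, where $L$ is a free $\dvr_{\bar K}$-lattice contained in the open unit ball.

\begin{lem}
\label{lemdisc}
Let $c\in\bar K$, with $|c|>1$ sufficiently close to $1$. There are pairwise disjoint polydiscs $P_{y}$, indexed by the points $y\in\Cr_{J}(\bar K)$ for all $J$ and permuted by $G_{K}$ accordingly, with the following properties.
\begin{enumerate}
\item In the coordinates $\eta$ given by a suitable basis of the lattice, with $\eta_{l}$ proportional to $\xi_{l}$ for $l\in J$, we have $q_{y}=c^{2}(\sum_{i\notin J}\eta_{i}^{2}+\sum_{l\in J}\eta_{l})$.
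\item The entries of $\Theta(y+\xi)-\Theta(y)-V^{m-1}q_{y}$ have norm $<1$ on $P_{y}$. So does $g(y+\xi)/g(y)-1$, for each local equation $g$ of a component of $D_{\bar k}$ other than the $D_{l}$ with $l\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=|c||s|^{-1/2}$ and $b=\Theta(y+\xi)-\Theta(y)$. In the directions $l\in J$ we always take $|\xi_{l}|\le|c|^{2}/|s|$. For (1), it suffices that $c^{-2}H_{y}$ be unimodular on the remaining part of the lattice. By Lemma \ref{lemtaylor} (2), $b_{0}-q_{y}$ consists of the terms of degree $\ge3$ and of the quadratic terms involving some $\xi_{l}$. Every $P_{y}$ will lie in the ball of radius $\rho$ around $y$.

Suppose that $y$ is not monomial. Since $p\ne2$, the standard lattice over $\dvr_{K(y)}$ has an orthogonal basis for $H_{y}$. By Lemma \ref{lemgen} (1), the diagonal entries satisfy $|H_{ii}|\ge|s|$. We take the radii $|c||H_{ii}|^{-1/2}\le\rho$ in this basis, which gives (1). Put $\epsilon=\rho/\delta$.

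Under (B), we have $|s|>M^{2/3}\delta^{-2}$, because $|\omega(y)|\le|s|$. Thus $M\epsilon^{3}<1$ and $|s|\rho^{3}<1$ for $|c|$ close to $1$. Lemma \ref{lemtaylor} (1), applied to $a$, gives (2) on the whole ball of radius $\rho$.

Under (A), we have $|s|>\delta^{-4}$ and $M\le|s|$. For $|c|$ close to $1$ we obtain
\[
|s|\epsilon^{p}<1,\qquad |s|\delta\epsilon^{3}<1,\qquad |c|^{2}\epsilon<1,
\]
where the first inequality uses $p\ge5$. By Lemma \ref{lemtaylor} (1) with $N=|s|$, the first inequality bounds the $b_{n}$ for $n\ge1$ and the terms of degree $\ge p$, on the ball of radius $\rho$. By Lemma \ref{lemest} (1), $\Omega$ is bounded by $|s|$ on the open ball of radius $\delta$. So the coefficients of $b_{0}$ in degree $e<p$ are bounded by $|s|\delta^{1-e}$. The second inequality then bounds the terms of degree $3\le e<p$ on the ball, and the third bounds the quadratic terms involving $\xi_{l}$ on $P_{y}$. The assertion on $g$ follows from $|g(y)|\ge\delta>\rho$, using Lemma \ref{lemgen} (2).

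Suppose that $y$ is monomial, and put $N=|s|\delta$. In the directions $z$ we take the radius $\rho$. The regular vector $a'$ contributes entries of norm $<1$. The terms of $sh$ of degree $\ge3$, and its quadratic terms involving some $\xi_{l}$, have norm $<1$.

If $N>1$, take the radius $|c|\delta N^{-1/2}<\delta$ in the directions $x_{i}$. The terms of degree $\ge3$ of $a_{0}$ have norm $\le|c|^{3}N^{-1/2}<1$. The form $c^{-2}H_{y}$ is integral on the lattice, and its reduction is block diagonal. Up to rescaling by units, one block is the Hessian of $h$ in $z$. The other is the matrix $(e_{i}e_{i'})-\mathrm{diag}(e_{i})$, with determinant $(-1)^{n}e_{1}\cdots e_{n}(1-\sum e_{i})\ne0$.

If $N=1$, then $a_{0}=vx_{2}/x_{1}$. Take the radii $|c|\delta^{5/4}$ for $x_{1}$ and $|c|\delta^{3/4}$ for $x_{2}$. Since $a_{0}$ is linear in $x_{2}$, its terms of degree $\ge3$ have norm $\le|c|^{3}\delta^{1/4}<1$. The reduction of $c^{-2}H_{y}$ is the sum of a hyperbolic plane and the Hessian of $h$ in $z$. Here $Z=(x_{1}=0)$ near $x$, so the assertion on $g$ holds as well.

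In each case $P_{y}$ is stable under $G_{K(y)}$. We choose it for one point in each orbit and transport it to the others.

It remains to prove disjointness. Suppose that $P_{y}$ meets $P_{y'}$, where $y'\in\Cr_{J'}(\bar K)$. If $y$ is not monomial, then $y'=y+\xi$ with $|\xi|\le\rho<\delta$. Under (A) we have $|\Omega(y')-\Omega(y)|<|s|$, so $J=J'$ by Lemma \ref{lemgen} (2). Under (B) both sets are empty. Apply $F^{m-1}d$ to the estimates on the ball of radius $\rho$. This shows that $\Omega(y+\xi)|_{D_{J}}-H_{y}\xi$ has norm $<1/\rho$ on that ball in $D_{J}$. It vanishes to order $2$, so for $\xi\ne0$ its value has norm $<|\xi|^{2}/\rho^{3}<|s||\xi|$. By Lemma \ref{lemgen} (1), we conclude $\xi=0$.

If both points are monomial, then $J=J'$ and the lattices are the same, so $P_{y}=P_{y'}$. By (1) and (2), the form $c^{-2}\Omega|_{D_{J}}$ reduces to $\sum2\eta_{i}d\eta_{i}$. It has a single zero on $P_{y}\cap D_{J}$ by Hensel's lemma.
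\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{mainthm}
Let $x\in X(k)$ be an isolated characteristic point of $h$ with $2$-jet in $\mj^{\circ}$. Then the $\Cr_{J}$ are finite \'etale over $K$, and
\[
V(h,x)\simeq\bigoplus_{J\subset I_{\mT}}\bigoplus_{y\in\Cr_{J}}
\Ind_{G_{K(y)}}^{G_{K}}\bigl(\mf_{J,y}\otimes\ml(sh(y))\otimes\gamma_{y}\bigr).
\]
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lemgen} (1). By Theorem \ref{thmcc} and Lemmas \ref{lemcycle} (1) and \ref{lemft},
\begin{equation}
\label{eqrank}
\dim V(h,x)=\sum_{J}\sharp\,\Cr_{J}(\bar K).
\end{equation}
Put $\mh=j_{!}\mf\otimes\ml(sh)$. Passing to an \'etale neighborhood with the same residue field, we may assume that each coordinate system used above defines an \'etale morphism $X\to\BA^{d}$ whose fiber through $x$ is $\{x\}$.

Let $\dvr$ be the ring of integers of a finite extension of $\bar k((1/s))$ over which the data of Lemma \ref{lemdisc} are defined. The coordinates $\eta$ on $P_{y}$ give a morphism $\BA^{d}_{\dvr}\to\BA^{d}_{\dvr}$. Let $X_{y}\to X_{\dvr}$ be its pull-back. It is an isomorphism on generic fibers, and its special fiber is an affine space mapping to $x$. Let $P_{y}^{\circ}$ be the geometric generic fiber of the strict localization of $X_{y}$ at the origin.

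On the affine space over $K(y)$ with coordinates $\xi$, consider
\[
\mm_{y}=\ml(q_{y})\otimes\bigotimes_{l\in J}\mk_{l}(\xi_{l}),
\]
extended by zero along the $(\xi_{l}=0)$. By Lemma \ref{lemdisc} (2), near the special fiber of $X_{y}$ we have $\mh\simeq\mm_{y}\otimes\mathcal N$, where $\mathcal N$ extends to a smooth sheaf. So $\mathcal N$ is constant on $P_{y}^{\circ}$, equal to its fiber $\mf_{J,y}\otimes\ml(sh(y))$ at $y$. This gives a $G_{K(y)}$-equivariant isomorphism
\begin{equation}
\label{eqlocal}
H^{d}(P_{y}^{\circ},\mh)\simeq\mf_{J,y}\otimes\ml(sh(y))\otimes H^{d}(P_{y}^{\circ},\mm_{y}).
\end{equation}

By Lemma \ref{lemdisc} (1), $\mm_{y}$ is geometrically $\mg\otimes\ml(c^{2}q)$, where $q=\sum\eta_{i}^{2}+\sum\eta_{l}$ and $\mg$ is the zero extension of $\bigotimes\mk_{l}(\eta_{l})$. The cycle $(-1)^{d}CC(\mg)$ is the sum of the conormal bundles of the intersections of the $(\eta_{l}=0)$. The section $dq$ meets it only above the origin, with multiplicity $1$. Apply Lemma \ref{lemft} with $c^{2}$ in place of $s$. It shows that the nearby cycles of $\mm_{y}$ on $X_{y}$, and hence those of $\mh$, are supported at the origin and have rank $1$, in degree $d$.

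Diagonalize $H_{y}$ over $K(y)$ and use the K\"unneth formula. Every factor is wildly ramified at infinity, so $H^{d}(\BA^{d}_{\bar K},\mm_{y})=H^{d}_{c}(\BA^{d}_{\bar K},\mm_{y})$. Rescaling the variables identifies this with $\gamma_{y}$ in (\ref{defgamma}). By Lemma \ref{lemsummand} (1), the restriction $\gamma_{y}\to H^{d}(P_{y}^{\circ},\mm_{y})$ is surjective, and hence an isomorphism.

Finally, glue all the $X_{y}$ along their common generic fiber. The result is separated. Indeed, if the closure of the generic diagonal in $X_{y}\times_{\dvr}X_{y'}$ met the special fiber, it would have a point over a finite extension of $\dvr$, which would be a common point of $P_{y}$ and $P_{y'}$. By Lemma \ref{lemsummand} (2), the restriction
\[
V(h,x)\longrightarrow\bigoplus_{J}\bigoplus_{y\in\Cr_{J}(\bar K)}H^{d}(P_{y}^{\circ},\mh)
\]
is surjective. It is $G_{K}$-equivariant by construction, and it is bijective by (\ref{eqrank}). Together with (\ref{eqlocal}), this proves the theorem.
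\end{proof}

Theorem \ref{thmintro} follows by Lemma \ref{lemft}.

\subsection{Arbitrary functions and the remaining cases}

Suppose $I_{\mT}=\emptyset$, and let $x\in X(k)$ be any isolated characteristic point of $h$. Then $\Cr=\Cr_{\emptyset}$ is a finite complete intersection over $K$, say of degree $n$. The Grothendieck residue for the equations $\Omega_{1},\ldots,\Omega_{d}$ defines a non-degenerate symmetric bilinear form $\beta_{h}$ on $\Gamma(\Cr,\dvr)$. It is defined for any finite flat complete intersection and commutes with base change. In the \'etale case it is $(f,g)\mapsto\Tr(fg/\det H)$ (\cite{ss}; see also \cite[Section 3]{tabi}). We write $N_{\Cr/K}$ for the norm of rank $1$ sheaves along a finite flat morphism (\cite[6.3]{de}).

\begin{thm}
\label{thmdet}
With this notation,
\[
\det V(h,x)\simeq N_{\Cr/K}(\mf\otimes\ml(sh))\otimes\chi_{2}(2^{dn}\disc\beta_{h})\otimes\mq^{\otimes dn}.
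\]
\end{thm}

\begin{proof}
If the $2$-jet lies in $\mj^{\circ}$, this follows from Theorem \ref{mainthm}. Indeed, the determinant of an induced character is its norm multiplied by $\chi_{2}$ of the discriminant of the trace form.

In general, let $B$ be the affine space of polynomials of degree $\le2$ in the $t_{i}$, and add the universal polynomial to $h$. Let $S$ be the henselization of $B\times\BA^{1}$ at the origin, with $\sigma=1/s$ as the coordinate on $\BA^{1}$. Use Lemma \ref{lemacyc} at $\nu=1$, together with Propositions \ref{propns} and \ref{propfam}. They show that $V(h,x)$ is a fiber of a smooth sheaf on $S[1/\sigma]$. The critical scheme extends to a finite complete intersection over $S[1/\sigma]$, which is flat. So the right-hand side extends too. Let $\Delta$ be the quotient of the two sides, a character of $\pi_{1}(S[1/\sigma])$.

Let $\kappa$ be the perfect closure of the function field of $(\sigma=0)$. The characteristic points of the family, modulo the constant term, are parametrized by $\mj$. Hence those lying over $\kappa$ have their $2$-jets in $\mj^{\circ}$. By (\ref{eqcons}) and Theorem \ref{mainthm} over their residue fields, the computation of the first paragraph shows that $\Delta$ is trivial over $\kappa((\sigma))$.

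In particular $\Delta$ is unramified along $\sigma=0$. By purity it comes from $\pi_{1}(S)=G_{k}$. Since $G_{\kappa}\to G_{k}$ is surjective, $\Delta$ is trivial.
\end{proof}

For finite $k$, the character $\det V(h,x)$ determines the local epsilon factor of the vanishing cycles, by Laumon's formula (\cite[Section 3]{la}). For the constant sheaf, this is the situation of \cite{tabi}.

We end by showing that two hypotheses of Theorem \ref{mainthm} cannot be removed.

\begin{exa}
\label{exaairy}
Let $X=U=\BA^{1}$, $a=t$ and $h=t^{3}$. Suppose that $p$ and the characteristic of $\Lambda$ are $\ge5$. Since $\mf$ is smooth at $0$, inertia acts on $V(h,0)$ by the two characters of order $3$. On the other hand $\Cr=(3st^{2}+1=0)$ is a tame quadratic extension, on which $t+st^{3}$ is integral. So inertia acts on the induced representation through a group of order dividing $4$. Thus the \'etaleness of $\Cr$ is not enough, and some genericity of $h$ is needed.
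\end{exa}

\begin{exa}
\label{exathree}
Let $k=\mathbf{F}_{3}$, let $X=\BA^{2}$ with coordinates $(t,z)$, and let $D=(t=0)$. The functions
\[
a^{(1)}=\frac{z+1}{t^{3}},\qquad a^{(2)}=\frac{z}{t^{3}}+\frac1t
\]
define the same sheaf. Both satisfy (A), with $R=3D$ and $I'=\emptyset$. The origin is an isolated characteristic point of $h=z+tz-z^{2}$. Put $w=1/t$.

For $a^{(1)}$, the critical points have $z=0$, and $w$ is one of the three large roots of $w^{4}+sw+s$. The fourth root is $\equiv-1$ modulo $1/s$. The phase $a^{(1)}+sh$ takes the value $w^{3}$, whose trace is $\equiv1$.

For $a^{(2)}$, the equations are $z=w^{2}/s$ and $(w+1)(w^{3}+s)=0$. So $\Cr$ is defined by $w^{3}=-s$, and the phase vanishes on it.

The two right-hand sides in Theorem \ref{thmdet} therefore differ by a character of order divisible by $3$. The deduction of Theorem \ref{thmdet} from Theorem \ref{mainthm} is valid for $p=3$. Hence the conclusion of Theorem \ref{mainthm} fails for the generic function, for at least one of $a^{(1)}$ and $a^{(2)}$.
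\end{exa}

\end{document}
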